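\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}
\newcommand{\mf}{\mathfrak}
\newcommand{\mca}{\mathcal}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\Ib}{\overline{\mathfrak{I}}}

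\title[Euler systems and the isomorphism class]{Euler systems for Galois deformations determine dual fine Selmer groups up to isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we recover the dual fine Selmer group $X$ of the cyclotomic deformation of a $p$-adic family of Galois representations, up to isomorphism, from an Euler system. We attach to the Euler system an ideal $\mf{I}$ of a power series ring in tame variables, and express $X$ through an $\Ext$ module of $\mf{I}$. The family may have any number of variables. It has to be generically irreducible, but we assume neither the main conjecture nor anything about its residual representation. The result applies to Beilinson--Kato elements for every newform of weight at least two at every odd prime, and to Hida deformations.
\end{abstract}

\maketitle

\section{Introduction}

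\subsection{Setting and main results}

Let $p$ be an odd prime, $\Sigma\ni p$ a finite set of primes, and $G_\Sigma$ the Galois group of the maximal extension of $\Q$ unramified outside $\Sigma\cup\{\infty\}$. Let $\Lambda$ be a complete Noetherian normal local domain of characteristic zero whose residue field $\Lambda/\mf{m}$ is finite of characteristic $p$. The basic example is $\mca{O}[[x_1,\dots,x_r]]$ with $r\ge0$, where $\mca{O}$ is the ring of integers of a finite extension of $\Q_p$. Let $\T$ be a continuous representation of $G_\Sigma$ on a free $\Lambda$-module of rank $d$. With $\Gamma=\Gal(\Q_\infty/\Q)$ the Galois group of the cyclotomic $\Z_p$-extension, we put
\[
R:=\Lambda[[\Gamma]],\qquad T:=\T\otimes_\Lambda R,
\]
where $G_\Sigma$ acts on $R$ through the tautological character. For $L\in\{\T,T\}$ and $\mca{A}=\Hom_{\rm cont}(L,\mu_{p^\infty})$, the \emph{dual fine Selmer group} $X(L)$ is the Pontryagin dual of
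\[
\Ker\Big(H^1(G_\Sigma,\mca{A})\to H^1(D_p,\mca{A})\times\prod_{p\ne v\in\Sigma}H^1(I_v,\mca{A})\Big).
\]
Here $D_v\supseteq I_v$ are the decomposition and inertia groups at $v$.

Let $\bc=\{c(n)\}_n$ be an Euler system for $T$ (see \S\ref{ssconst}). Our standing hypotheses are the following.
\begin{itemize}
\item[(Irr)] $\T\otimes\mathrm{Frac}(\Lambda)$ is irreducible, and $G_{\Q_\infty}$ acts non-trivially on $\T(-1)$.
\item[(Odd)] The $(-1)$-eigenspace of complex conjugation on $\T$ has rank one.
\item[(NV)] The class $c(1)$ is not $R$-torsion.
\end{itemize}
The second clause of (Irr) only excludes some characters for which $X(T)=0$.

Our starting point is the work of Ohshita \cite{Oh}, where $\Lambda=\mca{O}[[x_1,\dots,x_r]]$. From Kolyvagin derivatives he constructs ideals $\mf{C}_i(\bc)$, and shows that they are contained in the higher Fitting ideals of $X(\T)$ at every height one prime. He proves equality at these primes, and so determines the pseudo-isomorphism class of $X(\T)$, when the main conjecture holds and either $r=1$, or $r=2$ and $\T$ is a cyclotomic deformation. He works under eight hypotheses (A1)--(A8). The last one is (Odd). The first five ask, among other things, that $\bar\T:=\T/\mf{m}\T$ be absolutely irreducible and that $\T/(\tau-1)\T\simeq\Lambda$ for some $\tau\in G_{\Q(\mu_{p^\infty})}$; they imply (Irr). The remaining two are:
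\begin{itemize}
\item[(A6)] $H^0(I_v,\bar\T^*(1))=0$ for all $v\in\Sigma\setminus\{p\}$.
\item[(A7)] $H^0(D_p,\bar\T^*(1))=0$.
\end{itemize}

Other structure theorems of this kind are due to Mazur and Rubin \cite{MR} over discrete valuation rings, to Burns, Sakamoto and Sano \cite{BSS} over Gorenstein rings, and to Angurel \cite{An}, who computes the higher Fitting ideals over $\Z_p[[x]]$ from a primitive Kolyvagin system. These also require residual irreducibility and an element $\tau$ as above. Xu \cite{Xu} has recently weakened the condition on $\tau$ for residually irreducible representations over $\mca{O}$; his results concern characteristic ideals.

We use the Euler system differently. A \emph{split tuple} $\bn$ consists of $\nu\ge1$ sequences of primes whose Frobenius elements tend to $1$ in $G_\Sigma$. The classes $c(n)$ along $\bn$ converge to a cocycle with coefficients in $R[[t_1,\dots,t_\nu]]$. From its values we define an ideal $\mf{I}(\bc,\bn)$ of this ring (Definition \ref{dfnI}), and we put
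\[
\Ib(\bc,\bn):=\mf{I}(\bc,\bn)/(t_1,\dots,t_\nu)\mf{I}(\bc,\bn).
\]
This $R$-module has rank at most $d\nu+1$, and we call $\bn$ \emph{admissible} if equality holds. Let $Z_v=Z^1(D_v,T)$ be the module of local cocycles. The restriction of our cocycle to $D_v$ gives a map $Z_v^*\to\mf{I}(\bc,\bn)$, and we define
\[
X(\bc,\bn):=\Ker\Big(\Ext^1_R(\Ib(\bc,\bn),R)\to\bigoplus_{v\in\Sigma}\Ext^1_R(Z_v^*,R)\Big).
\]
The target of this map is always pseudo-null. It is zero if $\Lambda=\mca{O}$, and also if (A6) and (A7) hold. For a torsion $R$-module $M$, let $\mathrm{div}\,M=\sum_{\mathrm{ht}\,\mf{p}=1}\mathrm{length}(M_{\mf{p}})[\mf{p}]$.

\begin{thm}\label{thmA}
Assume {\rm (Irr), (Odd)} and {\rm (NV)}. Then $X(T)$ is $R$-torsion, and the following hold.
\begin{enumerate}[{\rm (i)}]
\item For every admissible $\bn$ there is an injection $X(\bc,\bn)\hookrightarrow X(T)$. It is bijective as soon as it is a pseudo-isomorphism.
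\item There is an admissible $\bn$ for which it is bijective.
\end{enumerate}
Consequently, the divisors $\mathrm{div}\,X(\bc,\bn)$ of admissible tuples have a greatest element, and
\[
X(T)\simeq X(\bc,\bn)
\]
for every admissible $\bn$ attaining it.
\end{thm}

For the higher Fitting ideals no tuple has to be chosen. For $i\ge0$ put
\[
\mf{D}_i(\bc):=\bigcap_{\bn}\Fitt_{R,\,d\nu+1+i}\big(\Ib(\bc,\bn)\big),
\]
where $\bn$ runs through all split tuples and $\nu$ is the size of $\bn$.

\begin{thm}\label{thmB}
Assume {\rm (Irr), (Odd)} and {\rm (NV)}. For every $i\ge0$ and every height one prime $\mf{p}$ of $R$, we have
\[
\Fitt_{R_{\mf{p}},i}(X(T)_{\mf{p}})=\mf{D}_i(\bc)R_{\mf{p}}.
\]
If {\rm (A6)} and {\rm (A7)} hold, then $\Fitt_{R,i}(X(T))=\mf{D}_i(\bc)$.
\end{thm}

Both results descend along the augmentation $R\to\Lambda$.

\begin{thm}\label{thmC}
Assume {\rm (Irr), (Odd)} and {\rm (NV)}, and let $\bn$ be as in the last sentence of Theorem \ref{thmA}.
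\begin{enumerate}[{\rm (i)}]
\item The modules $X(\T)$ and $X(\bc,\bn)\otimes_R\Lambda$ are isomorphic at every prime $\mf{p}$ of $\Lambda$ outside the support of $H^2(D_p,\T)$. If such a $\mf{p}$ has height one, then $\Fitt_{\Lambda_{\mf{p}},i}(X(\T)_{\mf{p}})=\mf{D}_i(\bc)\Lambda_{\mf{p}}$ for all $i$.
\item Under {\rm (A7)} we have $X(\T)\simeq X(\bc,\bn)\otimes_R\Lambda$. Under {\rm (A6)} and {\rm (A7)} we have $\Fitt_{\Lambda,i}(X(\T))=\mf{D}_i(\bc)\Lambda$ for all $i$.
\end{enumerate}
\end{thm}

The Euler systems of \cite{Oh} are assumed to extend to $T$, and their extensions satisfy (NV); see the remark after Lemma \ref{lemcyc}. In the setting of \cite{Oh}, we therefore obtain the isomorphism class of $X(\T)$ and its exact Fitting ideals, for every $r$ and without the main conjecture.

\begin{rem}
Multiplying $\bc$ by a non-zero element of $R$ rescales $\mf{I}(\bc,\bn)$ without changing it as a module. This is why the main conjecture is not needed, and the theorems make no assertion about it. We also prove nothing new about the ideals $\mf{C}_i(\bc)$, we give no effective bound for $\bn$, and we do not describe $X(\T)$ on the support of $H^2(D_p,\T)$. Irreducibility cannot be dropped (Remark \ref{remsharp}).
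\end{rem}

\subsection{Strategy}

Cocycles with prescribed local behavior along $\bn$ are represented by a module $N_\bn$ over $R[[t_1,\dots,t_\nu]]$. Its reduction modulo the $t_j$ determines $X(T)$, as in Jannsen's theory \cite{Ja}. The Euler system is a linear form on $N_\bn$ with image $\mf{I}(\bc,\bn)$. If $N_\bn$ is torsion-free of rank one and the form is non-zero, then $N_\bn\simeq\mf{I}(\bc,\bn)$. A prototype is the description of certain finite Iwasawa modules by cyclotomic units, due to Kraft and Schoof \cite{KS}.

The main task is thus to find $\bn$ for which the rank of $N_\bn$ jumps only in codimension two. Varying tame characters makes the presentation matrix generic to first order. The use of such tame deformations in place of a big image hypothesis goes back to \cite{Op} and to work of Fan and Wan, and it was combined with maximal minors in \cite{Xu} (see \S\S1.5 and 1.7 there). We take limits by Sweeting's method of ultraprimes \cite{Sw}. Our difficulty is that \emph{all} divisors must be removed, while a split prime which removes one divisor may create others. We overcome it with two sets of primes, each of which removes the divisors created by the other. One direction comes from the Chebotarev theorem and the other from global reciprocity.

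In \S\ref{secprel} we set up the cohomological tools, and in \S\ref{secI} we construct $\mf{I}(\bc,\bn)$ and $N_\bn$. In \S\ref{secdeg} we find the required tuples, and in \S\ref{secnv} we show that the Euler system does not vanish along them. The main results are proved in \S\ref{secpf} and applied to modular forms in \S\ref{secapp}.

\section*{Notation}

We write $M^*$ for the linear dual of a module, $k(\mf{q})$ for the residue field of a prime $\mf{q}$, and $\mca{K}$ for the fraction field of $R$. The coboundary $g\mapsto(g-1)y$ is denoted by $\partial y$, and the adjugate of a matrix by $\adj$. Coordinates refer to a fixed basis of $\T$. We write $d^-$ for the rank of the $(-1)$-eigenspace of complex conjugation. By (Irr) and (Odd), the commutant of $\T\otimes\mathrm{Frac}(\Lambda)$ is a division algebra acting on a line, so this representation is absolutely irreducible.

\section{Preliminaries}\label{secprel}

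In \S\ref{ssY} we introduce modules representing cocycles. In \S\ref{sspatch} we pass to the limit along sequences of primes, and in \S\ref{sssel} we study the resulting Selmer groups over fields.

\subsection{Modules representing cocycles}\label{ssY}

Let $A$ be a complete Noetherian local ring with finite residue field of characteristic $p$. Let $\Pi$ be a group $D_v$, or $G_{\Sigma'}$ for a finite set $\Sigma'\ni p$, and let $L$ be a representation of $\Pi$ which is free of rank $d$ over $A$. The complex $R\Gamma(\Pi,L)$ is perfect of amplitude $[0,2]$ and commutes with base change. Local and global duality hold between such complexes for $L$ and $L^*(1)$. For these facts see \cite[\S1.6]{FK}.

Hence the cochains of positive degree are represented by a complex $P=[P^1\to P^2]$ of finite free modules, and $R\Gamma(\Pi,L)=[L\to P^1\to P^2]$. By the Euler characteristic formulas,
\begin{equation}\label{eqeuler}
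\rank P^1-\rank P^2=
\begin{cases}d+d^-&(\Pi=G_{\Sigma'}),\\ d&(\Pi=D_v,\ v\ne p),\\ 2d&(\Pi=D_p).\end{cases}
\end{equation}
The module $Y(\Pi,L):=\Coker(P^{2*}\to P^{1*})$ represents the functor $M\mapsto Z^1(\Pi,L\otimes M)$ on finitely generated modules. If $A$ is a domain and $H^2(\Pi,L)$ is torsion, then $P^{2*}\to P^{1*}$ is injective, and so, functorially,
\begin{equation}\label{eqext}
\Ext^1_A(Y(\Pi,L),A)=H^2(\Pi,L).
\end{equation}
We put $Y:=Y(G_\Sigma,T)$ and $Y_v:=Y(D_v,T)$. Thus $Z_v=Y_v^*$.

\begin{lem}\label{lemcyc}
\begin{enumerate}[{\rm (i)}]
\item If $g\in G_\Sigma$ has non-trivial image in $\Gamma$, then the determinant of $g-1$ on a Tate twist of $T$ or $T^*$ does not lie in $\mf{m}R$. In particular, it is not a zero divisor modulo any power of $p$.
\item For $v\in\Sigma$, the module $H^2(D_v,T)$ vanishes at $\mf{m}R$. We have
\[
X(T)=\Ker\Big(H^2(G_\Sigma,T)\to\bigoplus_{v\in\Sigma}H^2(D_v,T)\Big).
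\]
\item If $\mf{q}\in\Spec R$ has height at most one, then $T\otimes k(\mf{q})$ and $T^*(1)\otimes k(\mf{q})$ have no non-zero $G_\Sigma$-invariants.
\end{enumerate}
\end{lem}

\begin{proof}
A non-trivial element of $\Gamma\subset R/\mf{m}R$ is transcendental over $\Lambda/\mf{m}$. This and Weierstrass division give (i). Since $H^2(D_v,T)=T(-1)_{D_v}$, the first part of (ii) follows. The residue fields of $\Q_\infty$ above $v\neq p$ have no $p$-extensions, so by Shapiro's lemma the unramified condition in the definition of $X(T)$ is the strict one. Poitou--Tate duality gives the formula. In (iii), if $\mf{q}\cap\Lambda\ne0$, then $\mf{q}$ is extended from $\Lambda$, and (i) applies. Otherwise both representations are irreducible, and they are non-trivial by (Odd) and (Irr).
\end{proof}

By (iii), $H^1(G_\Sigma,T)$ is torsion-free at the augmentation ideal. So (NV) holds whenever the image of $c(1)$ in $H^1(G_\Sigma,\T)$ is not $\Lambda$-torsion.

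By (ii), $Z_v$ has rank $d$ for $v\ne p$ and rank $2d$ for $v=p$. Let $U\subseteq\Spec R$ be the open set where all $Z_v$ are free and $T(-1)_{G_\Sigma}$ vanishes. It contains all primes of height at most one. Under (A6) and (A7), all $H^2(D_v,T)$ vanish, so all $Y_v$ are free and $U=\Spec R$.

\subsection{Auxiliary primes and patched cohomology}\label{sspatch}

In this subsection $\T$ is arbitrary, and $\Lambda$ may also be a finite field. Limits and the words ``almost all'' refer to a fixed non-principal ultrafilter on $\mathbb{N}$. We put $\mca{G}:=G_\Q^{\mathbb{N}}$, so that there is a surjective homomorphism $\lim\colon\mca{G}\to G_\Sigma$. We fix a generator $(\zeta_{p^e})_e$ of $\Z_p(1)$.

\begin{dfn}
An \emph{auxiliary prime} $j$ is a sequence of primes $\ell_{j,m}\notin\Sigma$ tending to $1$ in $\Z_p$, together with a choice, in a decomposition group at each $\ell=\ell_{j,m}$, of a Frobenius element $\phi_{j,m}$ and of an inertia element $\sigma_{j,m}$ which multiplies $\ell^{1/p^e}$ by $\zeta_{p^e}$ for all $e$. These define $\phi_j,\sigma_j\in\mca{G}$. We call $j$ \emph{split} if $\lim\phi_j=1$. A \emph{tuple} is a finite ordered set of auxiliary primes whose $m$-th terms are distinct for every $m$. It is \emph{split} if its members are.
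\end{dfn}

Let $\bn$ be a tuple, $n_m=\prod_j\ell_{j,m}$, and $\Delta_m$ the maximal $p$-quotient of $\Gal(\Q(\mu_{n_m})/\Q)$. Let $\psi_m\colon G_\Q\to R[\Delta_m]^\times$ be the inverse of the tautological character. Put
\[
S=S_\bn:=R[[t_j:j\in\bn]],\qquad \mf{t}:=(t_j:j\in\bn),
\]
and map $S$ onto $R[\Delta_m]$ by $1+t_j\mapsto\psi_m(\sigma_{j,m})$. The kernels tend to zero, so sequences of elements of the rings $R[\Delta_m]$ have limits in $S$. In particular, we obtain a character $\psi=\psi_\bn\colon\mca{G}\to S^\times$. Let $T_S$ be $T\otimes_RS$ twisted by $\psi$. Then $\sigma_j$ acts on $T_S$ by the scalar $1+t_j$. We write
\[
\psi(\phi_j)=1+s_j=\prod_{i\in\bn}(1+t_i)^{w_{ji}}\qquad(w_{ji}\in\Z_p).
\]
We say that $\bn$ is \emph{linked} if for every $j$ there is $i\ne j$ with $w_{ji}\neq0$. In that case no prime of height one contains both $t_j$ and $s_j$. For $\bm\subseteq\bn$, \emph{we regard $\Spec S_\bm$ as the closed subset of $\Spec S_\bn$ defined by $t_j=0$ for $j\notin\bm$.} This includes $S_\emptyset=R$.

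Let $\mf{M}$ be the maximal ideal of $S$. Choose $e_m\to\infty$ so slowly that $S/\mf{M}^{e_m}$ is a quotient of $R[\Delta_m]$. Over this ring, take minimal representatives of the complexes $P$ for $G_{\Sigma\cup\{\ell\mid n_m\}}$ and for the decomposition groups at the primes of $\Sigma$ and of $n_m$. Their ranks are bounded, because allowing ramification at one more prime increases the dimension of the residual $H^1$ by at most $d$. Taking limits of the matrices involved, we obtain complexes $P_\bn$ and $P_w$ ($w\in\Sigma\cup\bn$) of finite free $S$-modules, with restriction maps and coboundary maps from $T_S$. With coefficients in a given finite $S$-module, these agree with the complexes of level $m$ for almost all $m$.

Put $Y_\bn:=\Coker(P_\bn^{2*}\to P_\bn^{1*})$. For finite $M$, the elements of $\Hom(Y_\bn,M)$ are exactly the cocycles $\mca{G}\to T_S\otimes M$ which are limits of continuous cocycles unramified outside $\Sigma$ and $n_m$. Hence there is a universal cocycle $\mca{G}\to T_S\otimes Y_\bn$, and the coordinates of its values generate $Y_\bn$. For any $S$-module $M$ we may therefore view the elements of $\Hom(Y_\bn,M)$ as cocycles on $\mca{G}$. We call them \emph{$\bn$-cocycles}, and write $H^1_\bn(T_S\otimes M)$ for the module of their classes. We do the same for $T_S^*(1)$. We shall use four properties.

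\begin{itemize}
\item[(P1)] A local cocycle $z$ at $j\in\bn$ is the same as a pair $(z(\sigma_j),z(\phi_j))$ with $(\phi_j-1)z(\sigma_j)=(\sigma_j-1)z(\phi_j)$. In particular, over a field, the local cohomology at $j$ vanishes if $\sigma_j$ or $\phi_j$ acts by a scalar other than $1$.
\item[(P2)] If $t_jM=0$, the $\bn$-cocycles with $z(\sigma_j)=0$ are the $(\bn\setminus j)$-cocycles. The $\emptyset$-cocycles are those of $G_\Sigma$, composed with $\lim$.
\item[(P3)] For every homomorphism from $S$ to a field $E$, local duality and the Poitou--Tate exact sequence hold for $T_S\otimes E$ and $T_S^*(1)\otimes E$, with $\Sigma\cup\bn$ as the set of finite places.
\item[(P4)] Let $g\in\mca{G}$ be such that $\lim g$ fixes $\mu_{p^\infty}$. There is an auxiliary prime $k$, avoiding finitely many given ones, such that $\phi_k$ and $g$ have the same image under $\lim$, under $\psi_\bn$ and under all $\bn$-cocycles of $T_S$ and $T_S^*(1)$, and the same action on the $\ell_{j,m}^{1/p}$ for $j\in\bn$. We write $\phi_k\sim_\bn g$. If $g_m$ moves $\ell_{j,m}^{1/p}$ for almost all $m$, then $w_{jk}\ne0$.
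\end{itemize}

It suffices to check (P1) and (P2) with finite coefficients. There they hold at almost all levels, as the tame relation $\phi\sigma\phi^{-1}=\sigma^\ell$ becomes a commutation relation. The dualities in (P3) are given at each level by homotopy equivalences between free complexes of bounded rank. These maps, and the homotopies expressing their compatibility with restriction, pass to the limit and then to $E$. For (P4), apply the Chebotarev theorem at each level $m$. Use a finite Galois extension containing $\mu_{pn_m}$, the $\ell_{j,m}^{1/p}$, the fields cut out by the two universal cocycles of level $m$, and the fixed field of the $m$-th member of a decreasing basis of open normal subgroups of $G_\Sigma$. In the last assertion of (P4), $\ell_{j,m}$ is not a $p$-th power modulo $\ell_{k,m}$, so $w_{jk}$ is even a unit.

\subsection{Selmer groups over fields}\label{sssel}

In this subsection and in \S\ref{ssfirst}, we allow two situations: that of the introduction, and that of a finite field $\Lambda$ with $\T$ absolutely irreducible and $d^-$ arbitrary.

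Let $\bn$ be split. For each $e$, every $v\in\Sigma$ is a $p^e$-th power modulo $\ell_{j,m}$ for almost all $m$. So $\psi$ is trivial on $D_v$, and $P_v$ and its duality are obtained from $R$ by base change. We define $Y_\bn^\flat$ to be the pushout of
\[
Y_\bn\longleftarrow\bigoplus_{v\in\Sigma}Y_v\otimes_RS\longrightarrow\bigoplus_{v\in\Sigma}Z_v^*\otimes_RS,
\]
and put $Y^\flat:=Y^\flat_\emptyset$. The \emph{degeneracy locus} is the closed set
\[
B_\bn:=\{\mf{Q}\in\Spec S_\bn\mid \dim Y_\bn^\flat\otimes k(\mf{Q})>d+d^-\}.
\]
By (P1) and (P2), for $\bm\subseteq\bn$ we have
\begin{equation}\label{eqmono}
B_\bn\cap\Spec S_\bm\subseteq B_\bm\cup\bigcup_{j\in\bn\setminus\bm}\{s_j=0\}.
\end{equation}

A \emph{test point} is a prime $\mf{Q}$ of height at most one of some $S_\bm$, where $\bm\subseteq\bn$ and $\#\bm\ge2$, such that $\mf{Q}\cap\Lambda=0$. Then $S_{\bn,\mf{Q}}$ is regular and $t_i\notin\mf{Q}$ for some $i$. Fix a test point, let $E$ be an algebraic closure of $k(\mf{Q})$, and put $V:=T_S\otimes E$ and $V':=V^*(1)$. These representations are irreducible, and $\sigma_i$ acts on them by scalars $\lambda$ and $\lambda^{-1}$. We have $\lambda\ne\lambda^{-1}$, since $2+t_i$ is a unit.

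The prime $\mf{Q}\cap R$ has height at most one. So $Z_v\otimes E$ is a subspace of the local cocycles in $V$, and it contains the coboundaries. Let $H_\bn\subseteq H^1_\bn(V)$ be the Selmer group defined by the image of $Z_v\otimes E$ at each $v\in\Sigma$. Let $\Omega_\bn\subseteq H^1_\bn(V')$ be defined by the orthogonal conditions at $\Sigma$. \emph{In both groups no condition is imposed at the auxiliary primes.} We have $\dim Y_\bn^\flat\otimes E=d+\dim H_\bn$.

We call $j\in\bn$ \emph{singular} at $\mf{Q}$ if $t_j,s_j\in\mf{Q}$. The local cohomology vanishes at the other $j$. At a singular $j$ the local action is trivial, and the local $H^1$ of $V$ is $V\oplus V$. By our normalization of $\sigma_j$ and the formula for the tame symbol, the local pairing is, up to a sign independent of $j$,
\begin{equation}\label{eqpair}
\langle z(\sigma_j),y(\phi_j)\rangle-\langle z(\phi_j),y(\sigma_j)\rangle.
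\end{equation}
Suppose that $H\subseteq H_\bn$ is cut out by a $d$-dimensional local condition at each singular $j$, and $\Omega\subseteq\Omega_\bn$ by the orthogonal conditions. The Greenberg--Wiles formula, which follows from (P3) and \eqref{eqeuler}, gives
\begin{equation}\label{eqindex}
\dim H-\dim\Omega=\sum_{v\in\Sigma}(\rank Z_v-d)-(d-d^-)=d^-.
\end{equation}

Put $\mca{N}_\bn:=\Ker(\lim)\cap\Ker\psi_\bn$. If $g\in\mca{G}$ acts trivially on $V$ and $V'$, classes can be evaluated at $g$, and we put $\beta_g(z,y):=\langle z(g),y(g)\rangle$. For singular $j$ we write $\beta_j:=\beta_{\phi_j}$.

\begin{lem}\label{lemspan}
Let $g_0\in\mca{G}$ act trivially on $V$ and $V'$.
\begin{enumerate}[{\rm (i)}]
\item The evaluations at elements of $\mca{N}_\bn$ span
\[
\Hom(H^1_\bn(V),V)\oplus\Hom(H^1_\bn(V'),V').
\]
If $E$ has characteristic zero, the evaluations at elements of $g_0\mca{N}_\bn$ are Zariski dense in this space.
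\item The forms $\beta_g$ with $g\in g_0\mca{N}_\bn$ span the space of bilinear forms on $H^1_\bn(V)\times H^1_\bn(V')$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The element $\sigma_i$ is central in $\mca{G}/\mca{N}_\bn$ and acts by $\lambda^{\pm1}\ne1$. So this quotient has no $H^1$ in $V$ or $V'$, and restriction to $\mca{N}_\bn$ is injective on classes. The span of the evaluations is a $\mca{G}$-submodule of a sum of copies of the non-isomorphic simple modules $V$ and $V'$. If it were proper, Schur's lemma would give a non-zero class vanishing on $\mca{N}_\bn$. In characteristic zero, every coset of an additive subgroup which spans is Zariski dense.

(ii) Suppose that all these forms kill $\omega=\sum_\mu z_\mu\otimes y_\mu$. Put $Q(g,g')=\sum_\mu\langle z_\mu(g),y_\mu(g')\rangle$. Polarizing the identity $Q(g_0h,g_0h)=0$ gives $Q(h,h')+Q(h',h)=0$ for $h,h'\in\mca{N}_\bn$. Conjugating $h$ by $\sigma_i$ gives $\lambda Q(h,h')+\lambda^{-1}Q(h',h)=0$. Hence $Q(h,h')=0$ for all $h,h'$, and $\omega=0$ by (i).
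\end{proof}

\section{The ideal $\mf{I}(\bc,\bn)$}\label{secI}

We return to the setting of the introduction. We define the ideal in \S\ref{ssconst}, and describe it as a quotient of a universal module in \S\ref{ssN}.

\subsection{The construction}\label{ssconst}

As in \cite{Oh}, an \emph{Euler system} for $T$ is a family of classes $c(n)\in H^1(\Q(\mu_n),T)$, unramified outside $p$ and indexed by the square-free $n$ prime to $\Sigma$, such that
\[
\mathrm{Cor}\,c(n\ell)=P_\ell(\mathrm{Frob}_\ell^{-1})\,c(n),\qquad P_\ell(x)=\det(1-x\,\mathrm{Frob}_\ell\mid T).
\]
Our arguments use $P_\ell$ only modulo $\ell-1$, so the normalization of \cite{Ka} may be used as well.

Let $\bn$ be a non-empty tuple. By corestriction and Shapiro's lemma, $c(n_m)$ is represented by a cocycle $z_m$ with values in $T\otimes R[\Delta_m]$, twisted by $\psi_m$. In these terms, the Euler factor at $\ell$ is the determinant of $1-\mathrm{Frob}_\ell$ on the twisted module. As $c(n_m)$ is unramified above $\ell_{j,m}$, the restriction of $z_m$ to the inertia group there is a coboundary $\partial y_{j,m}$.

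In the limit we get an $\bn$-cocycle $z\colon\mca{G}\to T_S$ and vectors $y_j\in T_S$ with $z(\sigma_j)=t_jy_j$. By (P1), and since $t_j$ is not a zero divisor,
\begin{equation}\label{eqframe}
z(\sigma_j)=t_jy_j,\qquad z(\phi_j)=(\phi_j-1)y_j\qquad(j\in\bn).
\end{equation}
The datum $(z,(y_j)_j)$ is unique up to adding $(\partial y,(y)_j)$. We normalize it by $y_1=0$, where $1$ is the first member of $\bn$. If $\bn$ is split, then $z|_{D_v}\in Z_v\otimes_RS$ for $v\in\Sigma$, and this element defines an $R$-linear map $\zeta_v\colon Z_v^*\to S$.

\begin{dfn}\label{dfnI}
For a non-empty split tuple $\bn$, let $\mf{I}(\bc,\bn)$ be the ideal of $S_\bn$ generated by the coordinates of the $z(g)$ ($g\in\mca{G}$) and of the $y_j$ ($j\in\bn$), and by the images of the $\zeta_v$ ($v\in\Sigma$).
\end{dfn}

The maps $\zeta_v$ are those used in the definition of $X(\bc,\bn)$.

\subsection{The universal module}\label{ssN}

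For a non-empty tuple $\bn$ of size $\nu$, let $N_\bn^\circ$ be the $S$-module representing the data $(z,(y_j)_j)$, where $z$ is an $\bn$-cocycle, $y_1=0$, and \eqref{eqframe} holds. It is a quotient of $Y_\bn\oplus S^{d(\nu-1)}$. Equivalently, we may drop the condition $y_1=0$ and work modulo the data $(\partial y,(y)_j)$; so the order of $\bn$ does not matter here. For split $\bn$, let $N_\bn$ be the corresponding quotient of $Y_\bn^\flat\oplus S^{d(\nu-1)}$. The Euler system gives a linear form $c_\bn\colon N^\circ_\bn\to S$ and, for split $\bn$, a surjection
\begin{equation}\label{eqsurj}
N_\bn\twoheadrightarrow\mf{I}(\bc,\bn).
\end{equation}

\begin{lem}\label{lemN}
\begin{enumerate}[{\rm (i)}]
\item If $\bn$ is split, then $N_\bn/\mf{t}N_\bn=Y^\flat\oplus R^{d(\nu-1)}$.
\item Let $\bn$ be split and linked, and let $\mf{P}\in\Spec S$ have height at most one and residue field $E$. Then $\dim N_\bn\otimes E=\dim Y_\bn^\flat\otimes E-d$ and $\Hom(N_\bn^\circ,E)=H^1_\bn(T_S\otimes E)$.
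\item Let $\mf{q}\in U$, regarded as a point of $\Spec S$. The localizations at $\mf{q}$ of $N^\circ_\bn$, and of $N_\bn$ if $\bn$ is split, have presentations with one more generator than relations. The module $Y^\flat_{\mf{q}}$ has one with $d+1$ more generators than relations.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Modulo $\mf{t}$, the conditions \eqref{eqframe} read $z(\sigma_j)=z(\phi_j)=0$ and do not involve the $y_j$. The first ones say that $z$ comes from $G_\Sigma$. The second ones then follow from $\lim\phi_j=1$.

(ii) The local cohomology vanishes at every $j$. So a cocycle determines the $y_j$ in \eqref{eqframe} uniquely, and each class has a unique representative with $y_1=0$.

(iii) Let $K^1\to K^2\to K^3$ be the mapping fiber, localized at $\mf{q}$, of
\[
P_\bn\oplus\bigoplus_{j\ne1}T_S[-1]\oplus\bigoplus_{v\in\Sigma}(Z_v\otimes S)[-1]\longrightarrow\bigoplus_{j\in\bn}P_j\oplus\bigoplus_{v\in\Sigma}P_v.
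\]
Its terms are free, and $N_{\bn,\mf{q}}$ represents $M\mapsto\Ker(K^1\otimes M\to K^2\otimes M)$. As $T^*(1)\otimes k(\mf{q})$ has no invariants, (P3) shows that the global $H^2$ over $k(\mf{q})$ surjects onto the sum of the local ones. So $K^2\to K^3$ is surjective, its kernel $K'$ is free, and $N_{\bn,\mf{q}}=\Coker(K'^*\to K^{1*})$. By \eqref{eqeuler},
\[
\rank K^1-\rank K'=(d+1)+d(\nu-1)-d\nu=1.
\]
For $N_\bn^\circ$, omit the terms indexed by $v$. For $Y^\flat$, take $\bn=\emptyset$.
\end{proof}

Let $A$ be a normal Noetherian local domain, and $N$ an $A$-module presented with one more generator than relations. The signed maximal minors define a linear form $\delta\colon N\to A$ with image $\Fitt_{A,1}(N)$, which we call the \emph{Cramer form}. It commutes with base change, and it is non-zero modulo a prime $\mf{P}$ exactly when $\dim N\otimes k(\mf{P})=1$. Two non-zero Cramer forms are proportional and have the same image, so by normality $\delta$ is unique up to a unit. If $\delta$ is non-zero modulo every prime of height at most one, then the Hilbert--Burch theorem \cite[Theorem 20.15]{Ei} gives:
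\begin{equation}\label{eqHB}
\text{$\delta$ is injective, and $N^*=A\delta$.}
\end{equation}

\section{Reduction of the degeneracy locus}\label{secdeg}

We call a non-empty tuple $\bn$ \emph{good} if it is split and linked and $B_\bn$ contains no prime of height at most one. The goal of this section is the following.

\begin{thm}\label{thmgood}
Under {\rm (Irr)} and {\rm (Odd)}, good tuples exist.
\end{thm}

We give a criterion for excluding divisors in \S\ref{ssfirst}, and choose the primes in \S\ref{sschoice}.

\subsection{A first order criterion}\label{ssfirst}

Let $\bn$ be split and $\mf{Q}$ a test point. Let $\Theta$ be the tangent space of $S_{\mf{Q}}$, with scalars extended to $E$. Elements of $\mf{Q}$ define linear forms on $\Theta$. A height one prime $\mf{P}\subseteq\mf{Q}$ is generated in $S_{\mf{Q}}$ by one element. The zero set in $\Theta$ of the initial form of that element is a hypersurface, the \emph{tangent cone} of $\mf{P}$.

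\begin{prop}\label{propfirst}
Write the set of primes singular at $\mf{Q}$ as $J_0\sqcup J_1$, and let $\xi_0\in\Theta$. Assume the following.
\begin{enumerate}[{\rm (a)}]
\item The forms $\beta_k$ $(k\in J_1)$ span the bilinear forms on $H_{\bn\setminus J_1}\times\Omega_{\bn\setminus J_1}$.
\item The linear forms $t_k$ $(k\in J_1)$ and $t_j,s_j$ $(j\in J_0)$ are independent.
\item We have $t_k(\xi_0)=0\ne s_k(\xi_0)$ for $k\in J_1$, and $(t_j(\xi_0),s_j(\xi_0))\ne(0,0)$ for $j\in J_0$.
\end{enumerate}
Then $(0)\notin B_\bn$. If $d^-\ge1$, then $\xi_0$ does not lie on the tangent cone of any height one prime $\mf{P}\in B_\bn$ contained in $\mf{Q}$.
\end{prop}

\begin{proof}
For $\xi\in\Theta$ put
\[
H(\xi):=\{z\in H_\bn\mid s_j(\xi)z(\sigma_j)=t_j(\xi)z(\phi_j)\text{ for all singular }j\},
\]
and let $C\subseteq\Theta$ be the closed set where $\dim H(\xi)>d^-$.

We first compare $C$ with $B_\bn$. Choose a minimal system of $\mu$ generators of $Y^\flat_{\bn,\mf{Q}}$. By (P1), the universal cocycle satisfies $s_jz(\sigma_j)-t_jz(\phi_j)=0$. For singular $j$, the coordinates of these identities are relations among the generators. They form a matrix with entries in $\mf{Q}$, and its linear part at $\xi$ has rank $\mu-d-\dim H(\xi)$. If $\mf{P}\in B_\bn$ and $\mf{P}\subseteq\mf{Q}$, the minors of size $\mu':=\mu-d-d^-$ of this matrix lie in $\mf{P}S_{\mf{Q}}$. Their homogeneous parts of degree $\mu'$ are the minors of the linear part. Hence $C=\Theta$ if $\mf{P}=(0)$, and $C$ contains the tangent cone of $\mf{P}$ if $\mf{P}$ has height one. It now suffices to show that every component of $C$ through $\xi_0$ has codimension at least $d^-+1$.

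We may assume that $\xi_0\in C$, so that $H(\xi_0)\ne0$. By (b), there is an affine subspace $\Theta'\ni\xi_0$ with coordinates $t_k$ ($k\in J_1$) on which $t_j$ and $s_j$ are constant for $j\in J_0$. By (c), the functions $\epsilon_k=t_k/s_k$ are local coordinates on $\Theta'$ at $\xi_0$. Let $H^+\subseteq H_\bn$ be the subspace defined by the conditions at $J_0$. For $\xi\in\Theta'$ near $\xi_0$, the space $H(\xi)$ is the kernel of
\[
\Phi_\epsilon\colon H^+\to V^{J_1},\qquad z\mapsto\big(z(\sigma_k)-\epsilon_kz(\phi_k)\big)_k.
\]

The Selmer group $H(\xi_0)\subseteq H_{\bn\setminus J_1}$ has $d$-dimensional conditions at the singular primes. Let $\Omega\subseteq\Omega_{\bn\setminus J_1}$ be its dual Selmer group. By (a), the map $y\mapsto(y(\phi_k))_{k\in J_1}$ is injective on $\Omega$. By (P3) and \eqref{eqpair}, it identifies $\Omega$ with the dual of $\Coker\Phi_0$.

Eliminating an invertible block of $\Phi_\epsilon$ near $\epsilon=0$, we obtain a family of maps $\Psi_\epsilon\colon H(\xi_0)\to\Omega^*$ with $\Ker\Psi_\epsilon\simeq\Ker\Phi_\epsilon$ and
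\[
\Psi_\epsilon=-\sum_{k\in J_1}\epsilon_k\beta_k+(\text{terms of higher order}).
\]
By (a), the morphism $\epsilon\mapsto\Psi_\epsilon$ to $\Hom(H(\xi_0),\Omega^*)$ is smooth at $0$. By \eqref{eqindex}, $C\cap\Theta'$ is locally the inverse image of the set of non-surjective maps, and that set has codimension $d^-+1$. So $C\cap\Theta'$ has codimension $d^-+1$ in $\Theta'$ at $\xi_0$. This implies the required bound for $C$.
\end{proof}

\subsection{Choice of the auxiliary primes}\label{sschoice}

\begin{proof}[Proof of Theorem \ref{thmgood}]
All auxiliary primes below are obtained from (P4), and they are split. We shall use that, for $\bm\subseteq\bn$, every height one prime of $S_\bn$ is contained in a prime of $S_\bm$ of height at most one. This follows from Krull's height theorem, since $S_\bn$ is a catenary local domain.

\smallskip\noindent\emph{Step 1: the primes above $\mf{m}$.}
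Choose any split auxiliary prime $1$, and then $2$ with $\phi_2\sim_{\{1\}}\sigma_1$. Then $w_{12}\neq0$ and $w_{21}=1$.

Let $F$ be a finite extension of $\Lambda/\mf{m}$ over which the composition factors of $\bar\T\otimes F$ are absolutely irreducible. We apply \S\ref{sssel} to each factor $L$, with $F$ in place of $\Lambda$, at the test point $(t_2)$ of $F[[\Gamma]][[t_1,t_2]]$. By Lemma \ref{lemspan}(ii), we can adjoin finitely many primes $k$ with $\phi_k\sim_{\{1,2\}}g_k\in\sigma_2\mca{N}_{\{1,2\}}$ so that, for every $L$, the $\beta_k$ span the bilinear forms on $H_{\{1,2\}}\times\Omega_{\{1,2\}}$. Call the resulting tuple $\bn_0$, and put $S_0:=S_{\bn_0}$. The tuple is linked, and its singular primes are exactly the new ones.

Apply Proposition \ref{propfirst} with $J_0=\emptyset$ and with $\xi_0$ given by $t_2=1$ and $t_k=0$. It shows that the module $Y_{\bn_0}$ of $L$ has rank at most $\dim L+\dim L^-$. The formation of cocycles is left exact in the representation. Summing over the factors $L$, we get
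\[
\dim Y_{\bn_0}\otimes k(\mf{m}S_0)\le d+1.
\]
By Lemma \ref{lemcyc}(ii), the $Y_v$ are free at $\mf{m}R$, so $Y_{\bn_0}$ and $Y^\flat_{\bn_0}$ agree at $\mf{m}S_0$. Thus no prime contained in $\mf{m}S_0$ belongs to $B_{\bn_0}$. A height one prime of $S_0$ meeting $\Lambda$ non-trivially is extended from $\Lambda$. Hence the zero ideal $\mf{Q}_0$ of $S_0$ is not in $B_{\bn_0}$, and all height one primes in $B_{\bn_0}$ are test points.

\smallskip\noindent\emph{Step 2: the first set of primes.}
Adjoin $a,b$ with $\phi_a\sim_{\bn_0}\sigma_1$ and $\phi_b\sim_{\bn_0}\sigma_2$. Call the result $\bn_1$, and put $S_1:=S_0[[t_a,t_b]]$. The images of $s_a,s_b$ in $S_0$ are $t_1,t_2$. So $\mf{Q}_0\notin B_{\bn_1}$ by \eqref{eqmono}. No member of $\bn_1$ is singular at $\mf{Q}_0$, and \eqref{eqindex} gives
\begin{equation}\label{eqx}
H_{\bn_1}=Ex\neq0,\qquad\Omega_{\bn_1}=0\qquad\text{at }\mf{Q}_0.
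\end{equation}

There are finitely many height one primes $\mf{P}_1$ in $B_{\bn_1}$. For each of them choose a height one prime $\mf{Q}$ of $S_0$ containing it. By \eqref{eqmono} and Step 1, $\mf{Q}$ is a test point. The set $J_0$ of members of $\bn_1$ singular at $\mf{Q}$ is $\{a\}$ if $\mf{Q}=(t_1)$, is $\{b\}$ if $\mf{Q}=(t_2)$, and is empty otherwise. The tangent space of $S_1$ at $\mf{Q}$ has dimension three, and $t_j,s_j$ are independent on it for $j\in J_0$. The tangent cone of $\mf{P}_1$ is a surface. So it contains a point $\xi_0$ at which $(t_a,t_b)\ne(0,0)$, and $(t_j,s_j)\ne(0,0)$ for $j\in J_0$. We fix these triples $(\mf{P}_1,\mf{Q},\xi_0)$.

Every further prime $k$ will satisfy
\begin{equation}\label{eqtype}
\psi_{\bn_1}(\phi_k)=(1+t_a)(1+t_b)^{e_k}.
\end{equation}
We take the $e_k$ to be distinct positive integers with $(t_a+e_kt_b)(\xi_0)\ne0$ for all our triples. This excludes only finitely many integers, since the fields $E$ now have characteristic zero.

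Choose a finite set $J$ of primes $j$ with $\phi_j\sim_{\bn_1}g_j\in\sigma_a\sigma_b^{e_j}\mca{N}_{\bn_1}$ such that:
\begin{itemize}
\item[(J1)] at each of the chosen points $\mf{Q}$, the $\beta_j$ $(j\in J)$ span the bilinear forms on $H_{\bn_1}\times\Omega_{\bn_1}$;
\item[(J2)] at $\mf{Q}_0$, we have $x(\phi_j)\neq0$ for more than $d^2$ elements $j\in J$.
\end{itemize}
This can be done one prime at a time, because Lemma \ref{lemspan} applies to each coset. Put $\bn_2:=\bn_1\cup J$.

\smallskip\noindent\emph{Step 3: the second set of primes.}
In this step we work at $\mf{Q}_0$. Put $\underline{x}:=(x(\phi_j))_j\in V^J$. By \eqref{eqx}, (P3) and \eqref{eqpair}, evaluation at the $\sigma_j$ gives identifications
\[
H_{\bn_2}/Ex=V^J,\qquad\Omega_{\bn_2}=(V^J/E\underline{x})^*.
\]
Consider a further split prime $k$ satisfying \eqref{eqtype}. Let $\alpha\colon H_{\bn_2}\to V$ and $\alpha'\colon\Omega_{\bn_2}\to V'$ be the evaluations at $\phi_k$. We claim that there is a non-empty Zariski open set $\mca{V}$ of pairs $(\alpha,\alpha')$, independent of $k$, on which the following holds:
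\begin{itemize}
\item[(J3)] the $\beta_j$ $(j\in J)$ span the bilinear forms on $H_{\bn_1\cup k}\times\Omega_{\bn_1\cup k}$.
\end{itemize}

Assume that $\alpha$ and $\alpha'$ are surjective and that $\alpha(x)\ne0$. Let $W\subseteq V^J$ be the inverse image of the image of ${}^t\alpha'\colon V\to V^J/E\underline{x}$. Let $W'\subseteq V'^J$ be the image of the transpose of the map $V^J\to V/E\alpha(x)$ induced by $\alpha$. Then $\underline{x}\in W$, $\dim W=d+1$ and $\dim W'=d-1$. The assignment $(\alpha,\alpha')\mapsto(W,W')$ is a surjective morphism to the variety of all such pairs of subspaces.

Global reciprocity for the tuple $\bn_2\cup k$ gives
\begin{align*}
\sum_{j\in J}\langle z(\phi_j),y(\sigma_j)\rangle&=\langle z(\sigma_k),\alpha'(y)\rangle&&(z\in H_{\bn_1\cup k},\ y\in\Omega_{\bn_2}),\\
\sum_{j\in J}\langle z(\sigma_j),y(\phi_j)\rangle&=\langle\alpha(z),y(\sigma_k)\rangle&&(z\in H_{\bn_2},\ y\in\Omega_{\bn_1\cup k}).
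\end{align*}
So evaluation at the $\phi_j$ maps $H_{\bn_1\cup k}$ into $W$ and $\Omega_{\bn_1\cup k}$ into $W'$. A class in the kernel of either map vanishes at $\sigma_k$, and so it is zero by \eqref{eqx} and (J2). Thus (J3) holds if the forms $(w,w')\mapsto\langle w_j,w'_j\rangle$ span $(W\otimes W')^*$. This is an open condition on $(W,W')$.

To see that it can be satisfied, label $d^2-1$ of the indices in (J2) by the pairs $(\mu,\mu')$ with $0\le\mu\le d$ and $1\le\mu'\le d-1$. Put $w^0=\underline{x}$. Define $w^1,\dots,w^d\in V^J$ and $w'^1,\dots,w'^{d-1}\in V'^J$ as follows. At $j=(\mu,\mu')$, choose $w'^{\mu'}_j$ with $\langle x(\phi_j),w'^{\mu'}_j\rangle=1$, and put $w^\mu_j=x(\phi_j)$. Let all remaining components be zero. These vectors are bases of subspaces $W$ and $W'$ of the right dimensions. In the dual bases, the form with index $(\mu,\mu')$ is $w^{0*}\otimes w'^{\mu'*}$ if $\mu=0$, and $(w^{0*}+w^{\mu*})\otimes w'^{\mu'*}$ otherwise. These forms span, and the claim follows.

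By Lemma \ref{lemspan}(i), for each $e$ the pairs $(\alpha,\alpha')\in\mca{V}$ arising from $\sigma_a\sigma_b^e\mca{N}_{\bn_2}$ are Zariski dense. So we can choose a finite set $J'$ of primes $k$ with $\phi_k\sim_{\bn_2}g_k\in\sigma_a\sigma_b^{e_k}\mca{N}_{\bn_2}$, each satisfying (J3), such that:
\begin{itemize}
\item[(J4)] the $\beta_k$ $(k\in J')$ span the bilinear forms on $H_{\bn_2}\times\Omega_{\bn_2}$.
\end{itemize}

\smallskip\noindent\emph{Step 4: the tuple $\bn:=\bn_1\cup J\cup J'$ is good.}
It is split and linked. By \eqref{eqmono}, the zero ideal of $S_1$ is not in $B_\bn$, so $(0)\notin B_\bn$. Suppose that $\mf{P}\in B_\bn$ has height one, and let $\mf{P}_1\supseteq\mf{P}$ be a prime of $S_1$ of height at most one. By \eqref{eqmono} there are two cases.

In the first case $\mf{P}_1\in B_{\bn_1}$. Take its triple $(\mf{P}_1,\mf{Q},\xi_0)$. The tangent cone of $\mf{P}$ at $\mf{Q}$ contains that of $\mf{P}_1$, and hence contains $\xi_0$. By (J1) and the choice of the $e_k$, this contradicts Proposition \ref{propfirst} with $J_1=J\cup J'$.

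In the second case $\mf{P}_1$ is generated by a prime element $(1+t_a)(1+t_b)^{e_k}-1$, so that $\mf{P}\subseteq\mf{Q}_0$. The primes singular at $\mf{Q}_0$ are those of $J\cup J'$. The tangent cone of $\mf{P}$ at $\mf{Q}_0$ contains a non-zero point $\xi_1$ of the $(t_a,t_b)$-plane. As the $e_k$ are distinct, there is $j\in J\cup J'$ such that $s_k(\xi_1)\neq0$ for all $k$ in $J_1:=(J\cup J')\setminus j$. In the $(t_a,t_b,t_j)$-space, the cone has dimension at least two at $\xi_1$. So it contains a point $\xi_0$ of this space which lies off the line $t_j=s_j=0$ and has $s_k(\xi_0)\ne0$ for all $k\in J_1$. Conditions (b) and (c) of Proposition \ref{propfirst} hold with $J_0=\{j\}$. Condition (a) holds by (J4) if $j\in J$, and by (J3) if $j\in J'$. This is again a contradiction.
\end{proof}

\section{Non-vanishing of the patched class}\label{secnv}

Along a split tuple the Euler factors tend to zero modulo $\mf{t}$, so the norm relations do not directly show that $c_\bn\neq0$. We connect $c_\bn$ to $c(1)$ through one more auxiliary prime, which is not split. Fix a cocycle $z_1$ of $G_\Sigma$ representing $c(1)$.

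\begin{lem}\label{lemrefl}
There is $g\in G_\Sigma$ fixing $\mu_{p^\infty}$ such that, on $T$, we have $\det(g-1)\neq0$ or $\adj(g-1)z_1(g)\neq0$.
\end{lem}

\begin{proof}
Put $V=T\otimes\mca{K}$, and let $\widetilde V$ be the extension of $\mca{K}$ by $V$ defined by $z_1$. It is non-split by (NV). The quantities in the lemma are, up to sign, the maximal minors of the matrix $(g-1\mid z_1(g))$. So we need $g-1$ to have rank $d$ on $\widetilde V$.

By (Odd), each complex conjugation $r\in G_\Sigma$ acts on $\widetilde V$ as $1+u_r\otimes u_r^\vee$ with $u_r\in V$. The span of the $r-1$ in $\mathrm{End}(V)$ is a $G_\Sigma$-submodule on which the trace is non-zero. In characteristic zero, $\mathrm{End}(V)$ is semisimple by Chevalley's theorem. So this span contains a non-zero invariant element, and hence the identity. By the Cauchy--Binet formula, there are $r_1,\dots,r_d$ such that the $u_{r_i}$ form a basis of $V$ and the $u_{r_i}^\vee$ restrict to a basis of $V^*$.

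Put $g_0=r_1\cdots r_d$. Since $(g_0-1)w=\sum_iu_{r_i}^\vee(r_{i+1}\cdots r_dw)u_{r_i}$, the kernel of $g_0-1$ on $\widetilde V$ is $L=\bigcap_i\Ker u_{r_i}^\vee$. This is a line complementary to $V$. If $d$ is even, take $g=g_0$.

Let $d$ be odd. If every complex conjugation fixed $L$, then $L$ would be the space of invariants of the normal subgroup they generate, and it would split $\widetilde V$. So some $r$ acts non-trivially on $L$, and we take $g=rg_0$. The kernel of $g-1=r(g_0-r)$ lies in the plane $(g_0-1)^{-1}(\mca{K}u_r)$ and does not contain $L$. So $g-1$ has rank $d$. In both cases $g$ is a product of an even number of complex conjugations, and hence fixes $\mu_{p^\infty}$.
\end{proof}

For a non-empty tuple $\bm$, let $A_\bm$ be the localization of $S_\bm$ at $\mf{t}$. It is a regular local ring with residue field $\mca{K}$. Let $\delta_\bm$ be the Cramer form of $N_\bm^\circ\otimes A_\bm$, which exists by Lemma \ref{lemN}(iii).

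\begin{lem}\label{lemq}
Let $g$ be as in Lemma \ref{lemrefl}, and $q$ an auxiliary prime with $\lim\phi_q=g$. Then $c_{\{q\}}$ is non-zero over the residue field of $A_{\{q\}}$.
\end{lem}

\begin{proof}
At level $m$, write $\phi=\phi_{q,m}$ and $\pi=\det(1-\phi\mid T)$. Choose $z_m$ so that its image under the augmentation $R[\Delta_m]\to R$ is $\pi z_1$. The cocycle $z_m-\partial y_{q,m}$ vanishes on inertia. So its value at $\phi$ is $\Delta_m$-invariant, and is a multiple of the norm element. Writing $\bar y$ for the augmentation of $y_{q,m}$, we get
\[
(\phi-1)\bar y\equiv\pi z_1(\phi)\pmod{\#\Delta_m}.
\]
Multiply by $\adj(\phi-1)$ and cancel $\pi$, as Lemma \ref{lemcyc}(i) allows. Passing to the limit, we find that $c_{\{q\}}$ modulo $t_q$ is represented by
\[
(-1)^d\big(\det(g-1)z_1,\ \adj(g-1)z_1(g)\big).
\]
If this had the form $(\partial y,y)$ over $\mca{K}$, then (NV) would give $\det(g-1)=0$. Then $\partial y=0$, so $y=0$ by Lemma \ref{lemcyc}(iii). This contradicts the choice of $g$.
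\end{proof}

\begin{prop}\label{propnv}
If $\bn$ is good, then $c_\bn\neq0$. Moreover, $H^2(G_\Sigma,T)$ is $R$-torsion.
\end{prop}

\begin{proof}
We begin with the effect of removing a prime $k$ from a tuple $\bm\cup k$, where $\bm\ne\emptyset$. A linear form on $N^\circ_{\bm\cup k}/t_k$ is a pair $(z,y)$, where $z$ is a linear form on $N^\circ_\bm$ and $(\phi_k-1)y=z(\phi_k)$. This gives a block triangular presentation. Computing its minors, we find that, up to a unit,
\begin{equation}\label{eqcramer}
\delta_{\bm\cup k}\bmod t_k=\big(\det(\phi_k-1)\delta_\bm,\ \adj(\phi_k-1)\delta_\bm(\phi_k)\big).
\end{equation}
By the norm relation, the first component of $c_{\bm\cup k}\bmod t_k$ is $\det(1-\phi_k)c_\bm$. Therefore:
\begin{itemize}
\item[$(*)$] Suppose that $c_{\bm\cup k}=\theta\delta_{\bm\cup k}$ with $\theta\in A_{\bm\cup k}$, and that $\det(\phi_k-1)\neq0$ in $A_\bm$. Then $c_\bm=\theta'\delta_\bm$, where $\theta'$ is a unit multiple of $\theta\bmod t_k$.
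\end{itemize}

Let $\bn$ be good. Over $A_\bn$ we have $N_\bn^\circ=N_\bn$. So by Lemma \ref{lemN}(ii), $\delta_\bn$ is non-zero modulo every prime of $A_\bn$ of height at most one.

Lift the element $g$ of Lemma \ref{lemrefl} to $\mca{G}$, and multiply it by suitable powers of the $\sigma_j$ ($j\in\bn$). We obtain $g'$ with $\lim g'=g$ which moves every $\ell_{j,m}^{1/p}$ for almost all $m$, and for which $s:=\psi_\bn(g')-1$ is non-zero. Then $s$ is a regular parameter of $A_\bn$. The determinant of $g'-1$ on $T_S$ is a non-zero polynomial in $s$ over $\mca{K}$. So it is a unit times a power of $s$.

Suppose that it is not a unit. Then $\det(g-1)=0$ and $\adj(g-1)\neq0$ on $T$. The prime $(s)$ is a test point, and $\delta_\bn$ defines a non-zero cohomology class there by Lemma \ref{lemN}(ii). By Lemma \ref{lemspan}(i), after replacing $g'$ by $g'h^p$ for some $h\in\mca{N}_\bn$, we have $\adj(g'-1)\delta_\bn(g')\not\equiv0$ modulo $s$. This replacement preserves the earlier properties of $g'$.

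In either case, choose $q$ with $\phi_q\sim_\bn g'$. By \eqref{eqcramer}, the values of $\delta_{\bn\cup q}\bmod t_q$ have no common prime factor in $A_\bn$. Hence those of $\delta_{\bn\cup q}$ have none in $A_{\bn\cup q}$. By \eqref{eqHB},
\[
c_{\bn\cup q}=\theta\,\delta_{\bn\cup q}\quad\text{for some }\theta\in A_{\bn\cup q}.
\]
For $j\in\bn$ we have $\det(\phi_j-1)=s_j^d$ and $w_{jq}\ne0$. So we can use $(*)$ to remove the members of $\bn$ one at a time, and we get $c_{\{q\}}=\theta'\delta_{\{q\}}$. By Lemma \ref{lemq}, $\theta'$ is a unit and $\delta_{\{q\}}\bmod t_q\neq0$. Thus $\theta$ is a unit. Removing $q$ instead, we see from $(*)$ that $c_\bn$ is a unit multiple of $\delta_\bn$ over $A_\bn$, and so it is non-zero.

Finally, a good tuple exists by Theorem \ref{thmgood}, and $\delta_{\{q\}}\bmod t_q\neq0$ means that $N^\circ_{\{q\}}\otimes\mca{K}$ has dimension one. Its dual is the space of cocycles of $G_\Sigma$ in $T\otimes\mca{K}$ vanishing at $g$. So $\rank Y\le d+1$, and $H^2(G_\Sigma,T)$ is torsion by \eqref{eqeuler}.
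\end{proof}

For $\Lambda=\mca{O}$ and $\bar\T$ absolutely irreducible, the torsion statement is contained in \cite[Theorem A]{Xu}.

\section{Proof of main results}\label{secpf}

We first recover $X(T)$ from $Y^\flat$, and then compare $Y^\flat$ with $\Ib(\bc,\bn)$. In this section we write $\mathrm{E}(M):=\Ext^1_R(M,R)$.

\begin{lem}\label{lemX}
The module $Y^\flat$ has rank $d+1$, and
\[
X(T)\simeq\Ker\Big(\mathrm{E}(Y^\flat)\to\bigoplus_{v\in\Sigma}\mathrm{E}(Z_v^*)\Big).
\]
\end{lem}

\begin{proof}
The rank is given by Proposition \ref{propnv} and \eqref{eqeuler}. Put $L=\bigoplus_vY_v$. By definition there is an exact sequence
\[
0\to L'\to Y\oplus L^{**}\to Y^\flat\to0,
\]
where $L'$ is the quotient of $L$ by a torsion submodule. Hence $L'^*=L^*$, and $\mathrm{E}(L')\to\mathrm{E}(L)$ is injective. The map $L^{***}\to L^*$ is surjective. So the long exact sequence gives
\[
\mathrm{E}(Y^\flat)=\Ker\big(\mathrm{E}(Y)\oplus\mathrm{E}(L^{**})\to\mathrm{E}(L)\big).
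\]
The kernel in the lemma is therefore that of $\mathrm{E}(Y)\to\mathrm{E}(L)$. This is $X(T)$ by \eqref{eqext} and Lemma \ref{lemcyc}(ii).
\end{proof}

For every non-empty split tuple $\bn$, Lemma \ref{lemN}(i) and \eqref{eqsurj} give an exact sequence
\begin{equation}\label{eqmain}
0\to C_\bn\to Y^\flat\oplus R^{d(\nu-1)}\to\Ib(\bc,\bn)\to0,
\end{equation}
compatible with the maps from the $Z_v^*$. Thus $\Ib(\bc,\bn)$ has rank at most $d\nu+1$, and $\bn$ is admissible exactly when $C_\bn$ is torsion.

\begin{lem}\label{lemC}
If $\bn$ is good, then $C_\bn$ vanishes on $U$. In particular, $C_\bn$ is pseudo-null.
\end{lem}

\begin{proof}
Let $\mf{q}\in U$. By Lemma \ref{lemN}(ii), (iii) and \eqref{eqHB}, the localization of $N_\bn$ at $\mf{q}\in\Spec S$ is torsion-free of rank one. By Proposition \ref{propnv}, the ideal $\mf{I}(\bc,\bn)$ is non-zero. So \eqref{eqsurj} is an isomorphism at $\mf{q}$, and it remains one modulo $\mf{t}$.
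\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The module $X(T)$ is torsion by Proposition \ref{propnv}. If $\bn$ is admissible, \eqref{eqmain} gives an exact sequence
\[
0\to\mathrm{E}(\Ib(\bc,\bn))\to\mathrm{E}(Y^\flat)\to\mathrm{E}(C_\bn).
\]
With Lemma \ref{lemX}, this gives the injection $X(\bc,\bn)\hookrightarrow X(T)$. At a height one prime the last arrow is surjective and the $\mathrm{E}(Z_v^*)$ vanish. Hence
\[
\mathrm{div}\,X(T)-\mathrm{div}\,X(\bc,\bn)=\mathrm{div}\,C_\bn.
\]
If this divisor is zero, then $C_\bn$ is pseudo-null. Since $R$ is normal, we then have $\mathrm{E}(C_\bn)=0$, and the injection is bijective. This proves (i). Part (ii) follows from Theorem \ref{thmgood} and Lemma \ref{lemC}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\bn$ be good. Fitting ideals grow under surjections, so \eqref{eqmain} for all split tuples gives
\[
\Fitt_{R,d+1+i}(Y^\flat)\subseteq\mf{D}_i(\bc)\subseteq\Fitt_{R,d\nu+1+i}(\Ib(\bc,\bn)).
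\]
By Lemma \ref{lemC}, the outer terms agree at every $\mf{q}\in U$. By Lemma \ref{lemN}(iii), $Y^\flat_{\mf{q}}$ is the cokernel of a map $R_{\mf{q}}^\mu\to R_{\mf{q}}^{\mu+d+1}$. This map is injective, as $Y^\flat$ has rank $d+1$. So its transpose presents $\mathrm{E}(Y^\flat)_{\mf{q}}$, which is $X(T)_{\mf{q}}$ by Lemma \ref{lemX}. The minors of size $\mu-i$ thus generate both sides of
\begin{equation}\label{eqfitt}
\Fitt_{R_{\mf{q}},i}(X(T)_{\mf{q}})=\mf{D}_i(\bc)R_{\mf{q}}\qquad(\mf{q}\in U).
\end{equation}
The set $U$ contains the height one primes, and it is all of $\Spec R$ under (A6) and (A7).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $t_0$ generate the augmentation ideal of $R$, and put $\mca{A}=\Hom_{\rm cont}(T,\mu_{p^\infty})$. The discrete module attached to $\T$ is $\mca{A}[t_0]$. For $\Pi=G_\Sigma$, $D_p$ or $I_v$, the map $H^1(\Pi,\mca{A}[t_0])\to H^1(\Pi,\mca{A})[t_0]$ is surjective with kernel $\mca{A}^\Pi/t_0\mca{A}^\Pi$. For $\Pi=I_v$ with $v\ne p$ this kernel is zero, because $\mca{A}^{I_v}$ is dual to $\T(-1)_{I_v}\otimes_\Lambda R$.

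By the snake lemma, the kernel and cokernel of $X(T)\otimes_R\Lambda\to X(\T)$ are therefore subquotients of the dual of $\mca{A}^{D_p}$, which is $H^2(D_p,T)$. Let $\mf{p}$ be outside the support of $H^2(D_p,\T)=H^2(D_p,T)/t_0$. Then $H^2(D_p,T)$ vanishes at $\mf{q}=(\mf{p},t_0)$ by Nakayama's lemma, and the map is an isomorphism at $\mf{p}$. Under (A7) this applies to every $\mf{p}$. The assertions on isomorphism classes now follow from Theorem \ref{thmA}.

If such a $\mf{p}$ has height one, then $R_{\mf{q}}$ is regular of dimension two. So the reflexive modules $Z_v$ are free at $\mf{q}$. The quotient $T(-1)_{G_\Sigma}$ of $H^2(D_p,T)$ vanishes there, and thus $\mf{q}\in U$. The assertions on Fitting ideals follow from \eqref{eqfitt} by base change.
\end{proof}

\begin{rem}\label{remsharp}
Without irreducibility, the Euler system does not determine $X(T)$. Take $\Lambda=\Z_p$ with $p=37$, and $(\T,\bc)$ as in Theorem \ref{thmA}. The representations $\T\oplus\Z_p(2)$ and $\T\oplus\Z_p(32)$, with the Euler system $(\bc,0)$, satisfy (Odd) and (NV) and give the same ideals $\mf{I}(\bc,\bn)$. The second summand contributes an odd eigenspace of the unramified Iwasawa module of $\Q(\mu_{p^\infty})$ to the dual fine Selmer group. This eigenspace is zero in the first case, and non-zero in the second because $37\mid B_{32}$.
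\end{rem}

\section{Application to modular forms and Hida deformations}\label{secapp}

We apply the main results first to a single newform and then to a Hida family.

Let $f$ be a newform of weight at least two, and let $\T$ be a stable $\mca{O}$-lattice in a Tate twist of its $p$-adic Galois representation. This representation is odd, and it is irreducible by \cite{Ri}. Kato's zeta elements give Euler systems for it, and the auxiliary data can be chosen so that (NV) holds \cite[Theorems 12.5 and 12.6, Example 13.3]{Ka}. After multiplying by a power of $p$, we obtain such a system $\bc_f$ for $T$. Enlarging $\Sigma$ does not change $X(T)$. The ring $R=\mca{O}[[\Gamma]]$ is regular of dimension two, so the $Z_v^*$ are free. Theorem \ref{thmA} gives the following.

\begin{cor}
For every newform $f$ of weight at least two, every odd prime $p$ and every lattice $\T$ as above, we have
\[
X(T)\simeq\Ext^1_R\big(\Ib(\bc_f,\bn),R\big)
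\]
for each admissible $\bn$ which maximizes the divisor of the right-hand side. Such $\bn$ exist.
\end{cor}

This includes forms with complex multiplication, Eisenstein primes, and all types of reduction at $p$.

Now let $\mca{F}$ be a cuspidal Hida family and $\Lambda$ the normalization of its coefficient ring. Let $\T$ be a free stable lattice in the associated Galois representation or in its Tate dual. Such a lattice exists if the residual representation is absolutely irreducible. It also exists if $\Lambda$ is regular, since the reflexive hull of a stable lattice is then free. Conditions (Irr) and (Odd) follow by specializing to a classical point.

\begin{cor}
Let $\bc$ be an Euler system satisfying {\rm (NV)} for the nearly ordinary deformation $T$, for instance the Beilinson--Kato system of \cite[Theorem 6.11]{Oc} in the setting considered there. Let $\bn$ be as in the last sentence of Theorem \ref{thmA}. Then $X(T)\simeq X(\bc,\bn)$, and the ideals $\mf{D}_i(\bc)$ agree with the Fitting ideals of $X(T)$ at all height one primes. Under {\rm (A7)}, the ordinary deformation satisfies $X(\T)\simeq X(\bc,\bn)\otimes_R\Lambda$.
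\end{cor}

For comparison, \cite[\S7]{Oh} determines the pseudo-isomorphism classes of these two modules when $p\ge5$, $\Lambda=\mca{O}[[x]]$, the image of Galois contains $\mathrm{SL}_2(\Lambda)$, conditions (A6) and (A7) hold, and the two-variable main conjecture is true.

\begin{thebibliography}{BSS}
\bibitem[An]{An} A.~Angurel, \emph{Ultra Kolyvagin systems and higher Fitting ideals of Iwasawa Selmer groups}, arXiv:2605.26917.
\bibitem[BSS]{BSS} D.~Burns, R.~Sakamoto and T.~Sano, \emph{On the theory of higher rank Euler, Kolyvagin and Stark systems, II}, arXiv:1805.08448.
\bibitem[Ei]{Ei} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Grad. Texts in Math. 150, Springer, 1995.
\bibitem[FK]{FK} T.~Fukaya and K.~Kato, \emph{A formulation of conjectures on $p$-adic zeta functions in noncommutative Iwasawa theory}, Amer. Math. Soc. Transl. Ser. 2, 219 (2006).
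\bibitem[Ja]{Ja} U.~Jannsen, \emph{Iwasawa modules up to isomorphism}, Adv. Stud. Pure Math. 17 (1989).
\bibitem[Ka]{Ka} K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque 295 (2004).
\bibitem[KS]{KS} J.~Kraft and R.~Schoof, \emph{Computing Iwasawa modules of real quadratic number fields}, Compositio Math. 97 (1995).
\bibitem[MR]{MR} B.~Mazur and K.~Rubin, \emph{Kolyvagin systems}, Mem. Amer. Math. Soc. 168 (2004), no.~799.
\bibitem[Oc]{Oc} T.~Ochiai, \emph{On the two-variable Iwasawa main conjecture}, Compositio Math. 142 (2006).
\bibitem[Oh]{Oh} T.~Ohshita, \emph{Euler systems for Galois deformations and the pseudo-isomorphism class of the dual of fine Selmer groups}, arXiv:1712.09085.
\bibitem[Op]{Op} OpenAI, \emph{Exact Birch--Swinnerton-Dyer formula from low Selmer corank}, preprint (2026), github.com/openai/math.
\bibitem[Ri]{Ri} K.~Ribet, \emph{Galois representations attached to eigenforms with Nebentypus}, Lecture Notes in Math. 601, Springer, 1977.
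\bibitem[Sw]{Sw} N.~Sweeting, \emph{Kolyvagin's conjecture and patched Euler systems in anticyclotomic Iwasawa theory}, arXiv:2012.11771.
\bibitem[Xu]{Xu} R.~Xu, \emph{Higher-rank Euler system arguments without big-image hypotheses}, arXiv:2612.43967.
\end{thebibliography}

\end{document}
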